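\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\fer}[1]{(\ref{#1})}
\renewcommand{\H}{{\mathcal H}}
\renewcommand{\S}{\Sigma}
\newcommand{\R}{{\mathcal R}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\T}{{\mathsf T}}
\renewcommand{\L}{{\mathsf L}}
\newcommand{\unit}{{\mathbf 1}}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}
\title{Cyclic thermodynamic processes \\ without entropy production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We ask whether a heat engine governed by Hamiltonian quantum dynamics
can deliver non-zero power at the Carnot efficiency, and we show that it
can. We construct a reservoir of rotors and spins in ${\mathbf Z}^3$, with
couplings of finite range, and we connect two such reservoirs in thermal
equilibrium by a periodically driven three-level system. For all
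temperatures $T_1>T_2>0$ and every period, the engine asymptotically performs the work
$(T_1-T_2)\ln 2$ per cycle. In the thermodynamic limit, the {\it total}
entropy produced in $n$ cycles is bounded uniformly in $n$, and so are the
mean absolute fluctuations of the work. The proof rests on an exact Galilean
symmetry with finite inertia. We then show that the geometry matters: if the
reservoirs are quantum spin chains, every engine obeys a trade-off between
power and efficiency.
\end{abstract}


\section{Introduction}

One aim of nonequilibrium quantum statistical mechanics is to obtain the
laws of thermodynamics as theorems about Hamiltonian dynamics (see [A-SF2]).
For a cyclic process, Carnot's inequality $\eta\le\eta^{Carnot}$ follows
from the positivity of relative entropy [PW]. It is widely expected that more is
true: an engine which delivers non-zero power should stay {\it strictly}
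below the Carnot efficiency. Abou Salem and Fr\"ohlich [A-SF1] proved this for a
two-level system weakly coupled to ideal Fermi gases, by showing that its
entropy production per cycle is strictly positive; (see [AS] for steady
states). In this paper, we ask whether the strict inequality holds for all
reservoirs with local interactions. In three dimensions, it does not.

We exhibit a fixed engine, attached to each of two reservoirs at a single
site, whose efficiency equals $\eta^{Carnot}$ at positive power. No parameter
of the engine is sent to a limit, and nothing is tuned to the temperatures.
The engine carries one spin per cycle from the hot to the cold reservoir.
Inside each reservoir, spins are moved by a train of gears, which branches and
slows down with the distance from the engine. Steady rotation of all the
gears is an exact symmetry. In three dimensions the infinite train has
{\it finite} inertia, so starting it costs a finite amount of free energy,
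and keeping it running costs nothing beyond the reversible work.

Whether the Carnot efficiency is compatible with non-zero power has been much
debated since [BSC]. Trade-off relations exclude it for Markovian engines
[SST, PS], for non-interacting electrons [Wh], and for a class of non-Markovian
baths [FVS]. The closest work to ours is by Shiraishi and Tajima [ST]. They
use the Lieb--Robinson bound to show that a Hamiltonian process of finite
duration, which starts with the reservoirs in equilibrium, stays below
$\eta^{Carnot}$. Their gap involves the inverse volume of the light cone. In
dimension $d\ge2$, it closes when the engine is kept running, which is the
regime of [A-SF1] and of this paper. In the opposite direction, the Carnot
efficiency can be {\it approached} at non-zero power along a sequence of
engines whose size or parameters diverge [AHMG, CF, LBCW, TF, TNFT]. To our
knowledge, it has not been attained before by a fixed engine with local
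Hamiltonian reservoirs.

Several ingredients have precedents. Momentum conservation is known to enhance
thermoelectric efficiency [BCW, LBCW], and to remove contact resistance in a
widening channel [St]. Attaching unitary operations to the motion of a quantum
coordinate is Feynman's idea [Fe]. Degenerate two-state systems carry entropy
in [MJ], and trees of finite resistance in ${\mathbf Z}^3$ appear in [DS].

Our reservoirs are designed for their purpose. They are not translation
invariant, they contain hard walls and unbounded kinetic energies, and the
orientations of their spins do not relax. We do not construct their dynamics
in infinite volume. We prove bounds that are uniform in the volume, and that
therefore hold for every thermodynamic limit of heat and work.

The paper is organized as follows. In section 2, we define heat, work and
entropy production, and we summarize our results. In section 3, we describe
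the model. In section 4, we pass to a frame that moves with the gears, and we
introduce the free energy functional on which the proofs are based. In section
5, we prove that the engine attains the Carnot efficiency. In section 6, we show
that this fails in one dimension. Appendix A places the reservoirs in the lattice.


\section{General considerations}

We use units in which $\hbar=k_B=1$. Consider a small system $\S$ and two
reservoirs $\R_1,\R_2$, with time-independent Hamiltonians $H_1,H_2$. The
reservoirs are first taken to be finitely extended. At time $0$, they are in
their Gibbs states at temperatures $T_i=1/\beta_i$, with $T_1>T_2>0$, and are
uncorrelated with each other and with $\S$. The coupling to $\S$ is periodic in time, with period
$\tau$. The heat given up by $\R_i$ during $n$ cycles is
\begin{equation}
Q_i(n):=\langle H_i\rangle_0-\langle H_i\rangle_{n\tau}.
\end{equation}
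Suppose, as will be the case in our model, that $\S$ is decoupled and in its
initial state at the end of every cycle. The work performed by the engine and
the entropy produced are then
\begin{equation}
A(n):=Q_1(n)+Q_2(n),\qquad Ent(n):=-\beta_1Q_1(n)-\beta_2Q_2(n).
\end{equation}
Since the evolution is unitary, $Ent(n)$ is the relative entropy of the state
at time $n\tau$ with respect to the initial state. Hence $Ent(n)\ge0$. If the
Gibbs states are conditioned on an event of probability $p$ that commutes
with the Hamiltonians, the same argument gives $Ent(n)\ge-\ln(1/p)$, which is
the same inequality when $p\to1$. For $Q_1(n)>0$, the degree of efficiency is
\begin{equation}
\label{eta}
\eta(n):=\frac{A(n)}{Q_1(n)}=\eta^{Carnot}-\frac{T_2\,Ent(n)}{Q_1(n)},
\qquad \eta^{Carnot}:=1-\frac{T_2}{T_1}.
\end{equation}

The order of limits is that of [A-SF1]. The engine and its period are fixed, the
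reservoirs become infinite, and only then $n\to\infty$. The power is
$\lim A(n)/n\tau$, and the entropy production per cycle is $\lim Ent(n)/n$.
By \fer{eta}, an engine with positive power has the Carnot efficiency if and
only if its entropy production per cycle vanishes.

\bigskip
\noindent{\bf Summary of main results}

Our main result is Theorem 5.2. For the three-dimensional reservoirs of section
3, and for all $T_1>T_2>0$, $\tau>0$ and $n\ge1$, every thermodynamic limit of
the heats satisfies
$$Q_1(n)=nT_1\ln2-D_1,\qquad Q_2(n)=-nT_2\ln2-D_2,\qquad 0\le D_i\le\frac{4}{\tau^2}.$$
The power is therefore $(T_1-T_2)\ln 2/\tau$, and
$$\sup_n Ent(n)\le\frac{4(\beta_1+\beta_2)}{\tau^2},\qquad
\lim_{n\to\infty}\eta(n)=\eta^{Carnot}.$$
Within our family of reservoirs, the dissipated energy stays bounded in time exactly
when the underlying tree has finite electrical resistance (Theorem 5.1 and
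Proposition 6.1). For arbitrary translation invariant spin chains of finite
range, the entropy production is bounded below by a quadratic form in the heat
currents, with constants that do not depend on the engine (Theorem 6.2).


\section{The Model}

\subsection{The small system}

The system $\S$ is a shuttle, which is either empty or holds one spin
$\frac12$. Its Hilbert space is ${\mathbf C}\oplus{\mathbf C}^2$, and its
Hamiltonian is zero. It is initially empty.

\subsection{The reservoirs}

We describe one reservoir and omit the index $i$. It is built on a rooted tree
with $N_j$ vertices on level $j=1,2,\dots$. Here $N_1=1$, and each vertex on
level $j$ has $N_{j+1}/N_j$ children. The main example is
\begin{equation}
\label{tree}
N_j=2^{(d-1)m}\quad{\rm for}\quad 2^m\le j<2^{m+1}.
\end{equation}
This tree fits into a half-space of ${\mathbf Z}^d$, with at most one vertex per
site and with adjacent vertices at distance at most two; (see Appendix A).

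A finite reservoir consists of the set $\T$ of vertices on the levels
$1,\dots,R$. Let $\L$ be its set of leaves, and $N:=N_R=|\L|$. To each leaf we
attach a {\it terminal box}, which counts as its only child, and in the finite
reservoir we put $N_{R+1}:=N$. The vertex on level $1$ is given a parent $o$,
the {\it crank}, which belongs to the engine. For $y\in\T$, we write $|y|$ for
its level, $\pi(y)$ for its parent, and $b_y=N_{|y|+1}/N_{|y|}$ for the number
of its children. We write $y'\le y$ if $y'\in\T$ lies on the path from $o$ to $y$,
including $y'=y$.

Each $y\in\T$ carries a rotor, with angle $\theta_y\in[0,1)$ measured in turns,
and a box containing an ordered row of $k_y\ge0$ spins $\frac12$. The terminal
box of a leaf $\ell$ contains $k'_\ell\ge0$ spins. The crank angle
$\theta_o\in[0,1]$ is an external parameter. We define the {\it gaps}
\begin{equation}
\label{gap}
r_y:=k_y+\theta_{\pi(y)}-b_y\theta_y ,
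\end{equation}
and we call a configuration $(\theta,k)$ {\it admissible} if
\begin{equation}
0<r_y<1\quad{\rm for\ all\ }y\in\T .
\end{equation}
Thus adjacent rotors are meshed like gears, with some play between two hard
walls. Admissibility implies $k_y\le b_y$. A site is therefore described by
$L^2([0,1))\otimes\bigoplus_{k=0}^{b_y}({\mathbf C}^2)^{\otimes k}$, and in
three dimensions it holds at most four spins.

Each rotor acts as a turnstile. At $\theta_y=1$, admissibility forces
$k_y=b_y$. We identify this configuration with the one in which $\theta_y=0$,
the box at $y$ is empty, and its $a^{th}$ spin has been appended to the box of
the $a^{th}$ child, $a=1,\dots,b_y$. We call this a {\it passage} of the rotor.
A passage changes no gap. It can be reversed, since at $\theta_y=0$
admissibility forces $k_y=0$, and $k_c\ge1$ for each child $c\in\T$. The only
exception is a leaf whose terminal box is empty. There we put a hard wall.

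The reservoir may contain further matter, the {\it medium}, with a
finite-dimensional Hilbert space $\M$. A wave function $\Psi$ assigns to each
admissible configuration a vector in the tensor product of $\M$ with one
factor ${\mathbf C}^2$ for each spin present. Square integrable wave functions
form a subspace $\H(\theta_o)$ of the tensor product of the local spaces.
The Hamiltonian is
\begin{equation}
\label{ham}
H(\theta_o)=-\frac12\sum_{y\in\T}\frac{\partial^2}{\partial\theta_y^2}+W(r)
+\frac12\sum_{\ell\in\L}z_\ell^2,\qquad z_\ell:=k'_\ell-K+\theta_\ell .
\end{equation}
It is defined as the Friedrichs extension from smooth wave functions that vanish
near the walls and that match at every passage through the rearrangement of
spins just described. The spins have no energy. The last term in \fer{ham} is a
boundary condition which closes the system: it keeps the terminal boxes near a
nominal filling $K\in{\mathbf N}$. The Hamiltonian of the decoupled reservoir is
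$H(0)$. We use the following assumptions.

\begin{itemize}
\item[(A1)] {\it Bounded branching.} The integers $N_{j+1}/N_j$ are bounded.

\item[(A2)] {\it Coupling to the medium.} $W$ is a bounded measurable function
of the gaps $r=(r_y)$, whose values are selfadjoint operators on $\M$.

\item[(A3)] {\it Finite resistance.}
$M_\infty:=\sum_{j\ge1}1/N_j<\infty .$
\end{itemize}

One may take $\M={\mathbf C}$ and $W=0$. One may equally take for the medium any
quantum spin system of finite range filling the half-space, coupled locally to the gaps with
any strength. No bound on $W$ that is uniform in $R$ is needed. The tree
\fer{tree} satisfies (A3) for $d\ge3$, and for $d=3$ one has
$M_\infty=\sum_m2^m4^{-m}=2$.

The quantities
\begin{equation}
\label{zeta}
\zeta_\ell:=k'_\ell-K+\frac1N\sum_{y\le\ell}N_{|y|}k_y,\qquad \ell\in\L,
\end{equation}
are unchanged by passages, because $N_{|y|}b_y=N_{|y|+1}$. They commute with the
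Hamiltonian, and we call their joint eigenspaces {\it sectors}. A finite vessel
in equilibrium has a small probability of being empty, and no engine can then
draw spins from it. For this reason, we take as initial state the Gibbs state of
$H(0)$, conditioned on
\begin{equation}
\label{cond}
|\zeta_\ell|\le K/2\quad{\rm for\ all\ }\ell\in\L .
\end{equation}
The probability of \fer{cond} tends to $1$ as $K\to\infty$; (see section 4).
By the {\it thermodynamic limit} we mean $K\to\infty$, followed by $R\to\infty$.

\subsection{The coupled system}

We take two such reservoirs on copies of the same tree, placed in opposite
half-spaces. Their media may differ. The crank enters only through the gap of
the first vertex. By \fer{gap}, the first box is never empty when $\theta_o=0$,
and removing one spin from it while resetting $\theta_o$ from $0$ to $1$ leaves
the gap unchanged. Removing its last spin therefore defines a unitary map
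\begin{equation}
\label{load}
\H(0)\rightarrow\H(1)\otimes{\mathbf C}^2 ,
\end{equation}
which takes $H(0)$ to $H(1)\otimes\unit$. One cycle consists of three steps.

\begin{itemize}
\item[(1)] The shuttle takes a spin from $\R_1$, by the map \fer{load}.
\item[(2)] During a time $\tau$, the crank of $\R_1$ moves from $1$ to $0$ and
the crank of $\R_2$ moves from $0$ to $1$, both at constant speed. Each reservoir
obeys the Schr\"odinger equation for \fer{ham}, with Dirichlet conditions on the
moving walls.
\item[(3)] The shuttle hands its spin to $\R_2$, by the inverse of \fer{load}.
\end{itemize}

Steps (1) and (3) are instantaneous. They act only on $\S$ and on one box, and
they cost no energy. After each cycle, the shuttle is empty and the Hamiltonian
is again $H_1(0)+H_2(0)$. We denote the total displacement of the $i^{th}$ crank by
$$s_i(t)=v_it,\qquad v_1=-1/\tau,\quad v_2=1/\tau .$$


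\section{The co-moving frame}

We continue to consider one reservoir. Put
\begin{equation}
u_y:=\frac1{N_{|y|+1}},\qquad
M:=\sum_{y\in\T}u_y^2\le\sum_{j=1}^R\frac1{N_j},
\end{equation}
and $u_o:=1$. Then $u_{\pi(y)}=b_yu_y$. If the crank turns at speed $v$ and each
rotor at speed $vu_y$, no gap changes. The kinetic energy of this motion is
$Mv^2/2$.

Define coordinates $x\in{\mathbf R}^\T$ by
$$r_y=x_{\pi(y)}-b_yx_y,\qquad x_o:=0 .$$
Multiplying by $N_{|y|}$ and summing along a path, we find
\begin{equation}
\label{xr}
x_y=-u_y\sum_{y'\le y}N_{|y'|}r_{y'} .
\end{equation}
The admissible gaps correspond to an open parallelepiped
$\Omega\subset{\mathbf R}^\T$, on which $|x_\ell|\le R$ for $\ell\in\L$.
Let $\Z\subset{\mathbf R}^\L$ be the set of values of \fer{zeta} as $k,k'$ range
over all integer vectors. It is a discrete group, and it contains
$$e:=(1/N,\dots,1/N).$$
Adding a spin to the first box replaces $\zeta$ by $\zeta+e$. Let
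$\nu(\zeta):=\sum_\ell\zeta_\ell$, so that $\nu(e)=1$. Since a vertex $y$ lies on
the paths to $N/N_{|y|}$ leaves, the total number of spins is $NK+\nu(\zeta)$.

\bigskip
\noindent{\bf Lemma 4.1}

{\it Allow the $k'_\ell$ to be arbitrary integers. For each $\theta_o\in[0,1]$,
the map $(\theta,k)\mapsto(\zeta,x)$ is a bijection from the admissible
configurations onto $\Z\times\Omega$. Within a sector,
\begin{equation}
\label{coord}
d\theta_y=dx_y+u_y\,d\theta_o,\qquad z_\ell=x_\ell+\zeta_\ell+\theta_o/N .
\end{equation}}

\noindent{\it Proof.} Multiplying \fer{gap} by $N_{|y|}$ and summing over
$y\le\ell$ gives
$$\sum_{y\le\ell}N_{|y|}r_y=\sum_{y\le\ell}N_{|y|}k_y+\theta_o-N\theta_\ell .$$
With \fer{zeta} and \fer{xr}, this is the second identity in \fer{coord}. The
quantities $w_y:=\theta_y-x_y-u_y\theta_o$ satisfy $w_o=0$ and
$dw_{\pi(y)}=b_y\,dw_y$, which gives the first.

By \fer{coord}, $(\zeta,x)$ determines $z_\ell$, and hence $\theta_\ell$ and
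$k'_\ell$. By \fer{gap}, $r_y$ and $\theta_y$ determine $\theta_{\pi(y)}$ and
$k_y$. Proceeding towards the root, we see that the map is injective.

Conversely, given $(\zeta,x)$, choose an integer vector $k^0$ on which
\fer{zeta} takes the value $\zeta$. Define real numbers $t_y$ by $t_o=\theta_o$
and $r_y=k^0_y+t_{\pi(y)}-b_yt_y$. For $y\in\T$, put
$\theta_y=t_y-\lfloor t_y\rfloor$, and change $k^0$ by the increments of
$\lfloor t_y\rfloor$ passages of the rotor $y$. The resulting $(\theta,k)$ has
gaps $r$ and lies in the sector $\zeta$. Finally,
$k_y=r_y-\theta_{\pi(y)}+b_y\theta_y>-1$, so $k_y\ge0$. $\Box$

\bigskip

For $\xi\in{\mathbf R}^\L$, define on $L^2(\Omega;\M)$, with Dirichlet conditions,
\begin{equation}
h(\xi):=-\frac12\Delta+W+\frac12\sum_{\ell\in\L}(x_\ell+\xi_\ell)^2 .
\end{equation}
Since $\Omega$ is bounded, these operators have a common domain, and
\begin{equation}
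Z:=\sum_{\zeta\in\Z}2^{\nu(\zeta)}\,\Tr e^{-\beta h(\zeta)}<\infty .
\end{equation}
Let $\Z_K$ be the finite set of $\zeta\in\Z$ that satisfy \fer{cond}, and let $p$
be the fraction of $Z$ contributed by $\Z_K$. Then $p\to1$ as $K\to\infty$. Put
$$X:=\sum_{y\in\T}u_yx_y,\qquad P:=-i\sum_{y\in\T}u_y\frac{\partial}{\partial x_y}.$$
Multiplication by $e^{iaX}$ preserves the domain of $h(\xi)$, and
\begin{equation}
\label{boost}
e^{-iaX}h(\xi)e^{iaX}=h(\xi)+aP+\frac{a^2M}{2},\qquad a\in{\mathbf R}.
\end{equation}

\bigskip
\noindent{\bf Lemma 4.2}

{\it Suppose (A2) holds, and $K>2(R+n)$.
\begin{itemize}
\item[(i)] In each sector that is visited during the first $n$ cycles,
$H(\theta_o)$ is unitarily equivalent to $h(\zeta+\theta_oe)\otimes\unit$ on
$L^2(\Omega;\M)\otimes({\mathbf C}^2)^{\otimes(NK+\nu(\zeta))}$.

\item[(ii)] Let $\rho_\zeta(t)$ be the reduced state on $L^2(\Omega;\M)$ at time
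$t\le n\tau$, in the branch whose initial sector is $\zeta\in\Z_K$. Then
\begin{equation}
\label{init}
\rho_\zeta(0)=(pZ)^{-1}2^{\nu(\zeta)}e^{-\beta h(\zeta)},
\end{equation}
and
\begin{equation}
\label{evol}
\rho_\zeta(t)=e^{ivX}\varphi_\zeta(t)e^{-ivX},
\end{equation}
where $\varphi_\zeta(t)$ evolves unitarily with the Hamiltonian $h(\zeta+vte)$.
The energy of the reservoir at time $t$ is
$\sum_\zeta\Tr\rho_\zeta(t)h(\zeta+vte)$.
\end{itemize}}

\noindent{\it Proof.} Steps (1) and (3) do not change $\xi:=\zeta+\theta_oe$.
In a branch with initial sector $\zeta$, we therefore have $\xi=\zeta+vte$ at
time $t$. By \fer{coord}, $z_\ell\ge-R-K/2-n>-K$, so the walls at the terminal
boxes play no role. By Lemma 4.1, each of the sectors in question is a copy of
$\Omega$, with its Euclidean metric.

Fix a sector. The spin spaces form a vector bundle over the convex set of
$(\theta_o,x)\in[0,1]\times\Omega$. Its transition maps are the constant
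rearrangements of spins at the passages. A rotor and its parent are never at
integer angles simultaneously, since their gap would then be an integer.
Passages of non-adjacent rotors involve disjoint sets of boxes, and so they
commute. Hence the bundle is flat. As its base is convex, it has a unitary
trivialization in which all passages become the identity. This proves (i), and
\fer{init} follows by tracing out the spins.

When $\theta_o\in\{0,1\}$, the first rotor makes no passage, and the other
passages do not involve the first box. Thus \fer{load} commutes with all
passages. In the trivializations, it acts on the spin factors alone, by a map
that does not depend on $x$. Steps (1) and (3) therefore leave the reduced state
unchanged.

During step (2), \fer{coord} shows that the time derivative at fixed angles is
$\partial_t-v\sum_yu_y\partial/\partial x_y$. The Schr\"odinger equation becomes an
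equation on the fixed domain $\Omega$,
$$i\partial_t\psi=\big(h(\zeta+vte)-vP\big)\psi .$$
By \fer{boost}, its generator equals $e^{ivX}h(\zeta+vte)e^{-ivX}-Mv^2/2$. The
time dependence of $h(\zeta+vte)$ is a bounded perturbation, smooth in $t$. Hence there is a unique
unitary propagator, and it preserves the domain; (see [RS], section X.12). This
proves \fer{evol}. $\Box$

\bigskip

In any other sector, (i) holds at $\theta_o=0$ with $\Omega$ replaced by its convex subset on
which all $z_\ell>-K$. This can only raise the eigenvalues. The Gibbs probability of
\fer{cond} is therefore at least $p$, and it tends to $1$, as claimed in section 3.

By a {\it state} we now mean a family $\rho=(\rho_\zeta)_{\zeta\in\Z_K}$ of
positive operators on $L^2(\Omega;\M)$, with total trace one and finite kinetic
energy. We write $\langle\,\cdot\,\rangle_\rho=\sum_\zeta\Tr(\rho_\zeta\,\cdot\,)$.
For $s\in{\mathbf R}$, we introduce the free energy functional
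\begin{align}
F_s(\rho):=&\sum_\zeta\Tr\rho_\zeta\Big(h(\zeta+se)+T\ln\rho_\zeta
-T\big(\nu(\zeta)+s\big)\ln2\Big)\nonumber\\
&+T\ln Z+\frac1{8N}.\label{F}
\end{align}
It is a quadratic polynomial in $s$:
\begin{equation}
\label{quad}
F_{s+\sigma}(\rho)=F_s(\rho)+\sigma f_s(\rho)+\frac{\sigma^2}{2N},
\end{equation}
where
$$f_s(\rho):=\frac1N\sum_{\ell\in\L}\langle x_\ell+\zeta_\ell+s/N\rangle_\rho-T\ln2 .$$

\bigskip
\noindent{\bf Lemma 4.3}

{\it For every state $\rho$ and all $s,a\in{\mathbf R}$, the following holds.
\begin{itemize}
\item[(i)] $F_s(\rho)\ge0$.
\item[(ii)] $f_s(\rho)^2\le 2F_s(\rho)/N$.
\item[(iii)] $\langle P\rangle_\rho^2\le2MF_s(\rho)$, and
$$\sqrt{F_s(e^{iaX}\rho e^{-iaX})}\le\sqrt{F_s(\rho)}+|a|\sqrt{M/2}.$$
\end{itemize}}

\noindent{\it Proof.} Let $s$ be an integer. Then $\Z+se=\Z$ and
$\nu(\zeta+se)=\nu(\zeta)+s$. Hence the operators
\begin{equation}
\label{shifted}
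Z^{-1}2^{\nu(\zeta)+s}e^{-\beta h(\zeta+se)},\qquad\zeta\in\Z,
\end{equation}
have total trace one. The quantity $F_s(\rho)-1/(8N)$ is $T$ times the relative
entropy of $\rho$ with respect to this family, so it is nonnegative. Between two
consecutive integers, a quadratic polynomial with leading coefficient $1/(2N)$
lies at most $1/(8N)$ below its chord. This proves (i) for all real $s$.

By (i), the right side of \fer{quad} is nonnegative for all real $\sigma$. Its
discriminant gives (ii). Similarly, by \fer{boost} and (i),
$$F_s(e^{iaX}\rho e^{-iaX})=F_s(\rho)+a\langle P\rangle_\rho+\frac{a^2M}2\ge0$$
for all real $a$. The discriminant gives the first bound in (iii). Inserting it
in the same identity gives the second. $\Box$


\section{Carnot efficiency at positive power}

We measure the deviation from reversible operation by the {\it dissipated energy}
\begin{equation}
D_i(t):=\langle H_i(\theta_o(t))\rangle_t-\langle H_i(0)\rangle_0-s_i(t)\,T_i\ln2 .
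\end{equation}
At the end of the $n^{th}$ cycle,
\begin{equation}
\label{QD}
Q_1(n)=nT_1\ln2-D_1(n\tau),\qquad Q_2(n)=-nT_2\ln2-D_2(n\tau).
\end{equation}
The following bound holds in finite volume, on any tree. Let
$$\epsilon_i:=T_i\ln(1/p_i)+\frac1{8N}.$$

\bigskip
\noindent{\bf Theorem 5.1 (Bound on the dissipated energy).}

{\it Suppose (A2) holds, and $K>2(R+n)$. Then, for $0\le t\le n\tau$ and $i=1,2$,
\begin{equation}
\label{main}
-\epsilon_i\le D_i(t)\le
\Big(\frac{\sqrt{2M}}{\tau}+\frac{t}{\tau\sqrt{2N}}+\sqrt{\epsilon_i}\Big)^2 .
\end{equation}}

\noindent{\it Proof.} We omit the index $i$. By \fer{init}, $F_0(\rho(0))=\epsilon$.
By Lemma 4.2, each $\rho_\zeta$ evolves unitarily. The terms of \fer{F} that
contain $\ln\rho_\zeta$ and $\nu(\zeta)$ are therefore constant in time, and
\begin{equation}
\label{FD}
F_{vt}(\rho(t))=\epsilon+D(t).
\end{equation}
Lemma 4.3 (i) now gives the lower bound in \fer{main}.

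For the upper bound, consider $G(t):=F_{vt}(\varphi(t))$. The state $\varphi(t)$
evolves with the Hamiltonians $h(\zeta+vte)$ that appear in $F_{vt}$. Hence only
the explicit dependence on $s=vt$ contributes to the derivative, and
$$G'(t)=v\,f_{vt}(\varphi(t)).$$
(Each $\varphi_\zeta(0)$ is a mixture of boosted eigenvectors of $h(\zeta)$. These
lie in the common domain, and the integrated identity holds for each of them. It
may be summed, because the energy is finite and $\partial_th$ is bounded.) By
Lemma 4.3 (ii), $|G'|\le|v|\sqrt{2G/N}$, so
$$\sqrt{G(t)}\le\sqrt{G(0)}+\frac{|v|t}{\sqrt{2N}}.$$
We apply Lemma 4.3 (iii) to the boosts in \fer{evol}, at times $0$ and $t$:
$$\sqrt{G(0)}\le\sqrt\epsilon+|v|\sqrt{M/2},\qquad
\sqrt{F_{vt}(\rho(t))}\le\sqrt{G(t)}+|v|\sqrt{M/2}.$$
Combining these three bounds with \fer{FD} and $|v|=1/\tau$ proves \fer{main}. $\Box$

\bigskip

To discuss fluctuations, suppose that $H_1(0)$ and $H_2(0)$ are measured at the times
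$0$ and $n\tau$. Let ${\mathbf Q}_i(n)$ be the measured decrease of the energy of
$\R_i$, and ${\mathbf A}(n):={\mathbf Q}_1(n)+{\mathbf Q}_2(n)$. The initial state
commutes with the first measurement, so the means of these random variables are
$Q_i(n)$ and $A(n)$.

\bigskip
\noindent{\bf Theorem 5.2 (Carnot efficiency at positive power).}

{\it Suppose assumptions (A1)-(A3) hold, let $T_1>T_2>0$ and $\tau>0$, and put
$C:=2M_\infty/\tau^2$. For each $n$, the heats remain bounded in the thermodynamic
limit, and all limit points have the following properties.
\begin{itemize}
\item[(i)] The heats are given by \fer{QD}, with $0\le D_i(n\tau)\le C$.

\item[(ii)] The total entropy production is bounded uniformly in $n$,
$$0\le Ent(n)\le(\beta_1+\beta_2)\,C .$$

\item[(iii)] The engine has positive power and the Carnot efficiency,
$$\lim_{n\to\infty}\frac{A(n)}{n\tau}=\frac{(T_1-T_2)\ln2}{\tau},\qquad
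\eta(n)=\eta^{Carnot}-O(1/n).$$

\item[(iv)] The fluctuations of the work are bounded uniformly in $n$,
$${\mathbf E}\,\big|{\mathbf A}(n)-n(T_1-T_2)\ln2\big|\le2C+2(T_1+T_2).$$
\end{itemize}
For the tree \fer{tree} in ${\mathbf Z}^3$, $C=4/\tau^2$.}

\bigskip

\noindent{\it Proof.} By (A3), $M\le M_\infty$, and $N\to\infty$ as $R\to\infty$.
Moreover, $p_i\to1$ as $K\to\infty$ at fixed $R$. Hence (i) follows from Theorem
5.1. By \fer{QD}, $Ent(n)=\beta_1D_1+\beta_2D_2$, which gives (ii). Claim (iii)
follows from (i), (ii) and \fer{eta}.

For (iv), we use the standard exponential identity for two-time measurements
[Ta]. Omit the index $i$, let $s=s(n\tau)=\pm n$, and put
$Y:=-\beta{\mathbf Q}(n)-s\ln2$. Then ${\mathbf E}\,Y=\beta D(n\tau)$. By Lemma 4.2, the
first measurement selects $\zeta$ and an eigenvector of $h(\zeta)$, with the weights
\fer{init}. This vector evolves unitarily, and the second measurement is one of
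$h(\zeta+se)$. Summing over the eigenvectors, and using the normalization of
\fer{shifted}, we obtain
$${\mathbf E}\,e^{-Y}=\frac1{pZ}\sum_{\zeta\in\Z_K}2^{\nu(\zeta)+s}\,
\Tr e^{-\beta h(\zeta+se)}\le\frac1p .$$
Since $|Y|\le Y+2e^{-Y}$, it follows that
${\mathbf E}\,|{\mathbf Q}(n)+sT\ln2|\le D(n\tau)+2T/p$. Adding the bounds for the two
reservoirs proves (iv). $\Box$

\bigskip

\noindent{\it Remarks.}
\begin{itemize}
\item[(1)] A reservoir at temperature $T$ presses on its crank with the entropic
force $T\ln2$. Each turn exchanges the energy $T\ln2$ and the entropy $\ln2$, as
reversibility requires. The constant $C$ bounds the cost of starting and stopping
the gears. Theorem 5.1 holds for either sign of $v$, so the same machine, run
backwards, is a heat pump with the Carnot coefficient of performance.

\item[(2)] The medium may exert arbitrarily strong viscous forces on the gaps. This
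produces no steady friction, because the motion with speeds $vu_y$ strains no gap.

\item[(3)] The finite system is closed, and the result does not depend on the
softness of its boundary. If $z_\ell^2$ is replaced by $\kappa z_\ell^2$ in \fer{ham}, then
$1/N$ is replaced by $\kappa/N$ in \fer{F}, in the quadratic term of \fer{quad}, and in
the resulting bounds. Theorem 5.2 therefore holds for all $\kappa>0$ with
$\kappa/N\to0$.

\item[(4)] By Theorem 5.2, no inequality of the form
${\rm power}\le\Theta\,\eta(\eta^{Carnot}-\eta)$ holds for all local Hamiltonian
reservoirs in three dimensions, even if $\Theta$ may depend on the engine. There is
no conflict with [ST], since we only claim that $\eta^{Carnot}-\eta(n)$ vanishes as $n\to\infty$.
\end{itemize}


\section{Positivity of entropy production}

We first show that assumption (A3) cannot be dropped. For $1\le m\le R$, let
$M_m:=\sum_{|y|\le m}u_y^2$.

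\bigskip
\noindent{\bf Proposition 6.1}

{\it Suppose (A2) holds, $K>2(R+n)$, and $N_1+\cdots+N_m\le n/2$. Then
$$\sup_{0\le t\le n\tau}D_i(t)\ge\frac{M_m}{8\tau^2}-\epsilon_i .$$}

\noindent{\it Proof.} Let $X_m$ and $P_m$ be defined like $X$ and $P$, with the sums
restricted to $|y|\le m$. By \fer{xr}, the values of $X_m$ on $\Omega$ lie in an
interval of length $M_mn/2$. The state $\rho(t)$ evolves with $h-vP$, so
$$\frac{d}{dt}\langle X_m\rangle_{\rho(t)}=\langle P_m\rangle_{\rho(t)}-vM_m .$$
Integrating over $[0,n\tau]$, we find a time at which
$|\langle P_m\rangle_{\rho(t)}|\ge M_m/(2\tau)$. The proof of Lemma 4.3 (iii) applies
to $X_m$, and gives $\langle P_m\rangle_\rho^2\le2M_mF_s(\rho)$. The claim now follows
from \fer{FD}. $\Box$

\bigskip

Under (A1), $M_m$ is comparable to $\sum_{j\le m}1/N_j$, which is the electrical
resistance of the tree up to level $m$. In the thermodynamic limit, the dissipated
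energy is thus bounded in time if and only if (A3) holds. For the tree \fer{tree}, its
supremum over $n$ cycles grows at least like $n$ if $d=1$, and at least like $\ln n$ if $d=2$.

The one-dimensional obstruction is not special to our model. The next theorem is
based on the light cone argument of [ST]. We give a version for an engine that runs
forever, which needs no assumption beyond finite range and translation invariance.
Let each reservoir be a chain of finite-dimensional spins on the sites $1,\dots,L$,
with a translation invariant interaction of finite range. Let $\S$ be any
finite-dimensional system, in any initial state. The total Hamiltonian is
$H_1+H_2+V(t)$, where $V(t)$ is piecewise continuous, uniformly bounded, and acts on $\S$
and on a fixed number of sites at the beginning of each chain. Let $Q_i(t)$ be the
energy lost by $\R_i$ up to time $t$. We take $L\to\infty$, and then $t\to\infty$, along
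sequences for which the currents $J_i:=\lim Q_i(t)/t$ exist.

\bigskip
\noindent{\bf Theorem 6.2 (Trade-off for spin chains).}

{\it There are constants $\gamma_i>0$, depending only on the interaction and the
temperature of $\R_i$, such that, for all $\S$ and $V$,
\begin{equation}
\label{tradeoff}
-\beta_1J_1-\beta_2J_2\ge\gamma_1J_1^2+\gamma_2J_2^2 .
\end{equation}
If the power $J_1+J_2$ is positive, then $\eta:=(J_1+J_2)/J_1$ satisfies
$$J_1+J_2\le\frac{\beta_2}{\gamma_1}\,\eta\,(\eta^{Carnot}-\eta).$$}

\noindent{\it Proof.} Let $H_{i,m}$ be the Hamiltonian of the first $m$ sites of
$\R_i$. We use two known results. First, the pressure
$\phi_i(\beta):=\lim_m m^{-1}\ln\Tr e^{-\beta H_{i,m}}$ is real analytic on
${\mathbf R}$ [Ar]. Second, the decoupled dynamics $\alpha_i^t$ obeys the
Lieb--Robinson bound [LR]: there are $\mu,c>0$, depending only on the interaction, such that
$$\|[B,\alpha_i^t(B')]\|\le{\rm const}\,\|B\|\|B'\|e^{-\mu({\rm dist}(B,B')-c|t|)}$$
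for operators with supports of bounded size, uniformly in $L$. Fix $c_i>c$, and put
$m_i:=\lceil c_it\rceil$. All error terms below are uniform in $L$, for $L$ large compared to $t$.

The current $I:=i[H_i,H_{i,m_i}]$ is bounded uniformly in $t$, and is supported near the site
$m_i$. Its expectation vanishes at all times under the decoupled dynamics. By
Duhamel's formula and the Lieb--Robinson bound, its expectation under the coupled
dynamics is exponentially small in $t$, throughout $[0,t]$. For large $t$, the operator
$H_i-H_{i,m_i}$ commutes with $V$, and its time derivative is $-I$. Hence
\begin{equation}
\label{cone}
\langle H_{i,m_i}\rangle_t=\langle H_{i,m_i}\rangle_0-Q_i(t)+o(1).
\end{equation}

Fix $\lambda_i\in{\mathbf R}$. Cutting a chain changes its Hamiltonian by an operator of
bounded norm. Therefore
\begin{equation}
\label{pressure}
\ln\frac{\Tr e^{-\beta_iH_i+\lambda_iH_{i,m_i}}}{\Tr e^{-\beta_iH_i}}
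=m_i\big(\phi_i(\beta_i-\lambda_i)-\phi_i(\beta_i)\big)+O(1).
\end{equation}
The left side is convex in $\lambda_i$, and $\phi_i$ is differentiable. It follows that
$\langle H_{i,m_i}\rangle_0=-m_i\phi_i'(\beta_i)+o(t)$.

We apply the Gibbs variational inequality for the operator
$\sum_i(\beta_iH_i-\lambda_iH_{i,m_i})$ to the state at time $t$. The entropy of this state equals
that of the initial state, and $\S$ contributes a bounded amount. With \fer{cone} and
\fer{pressure}, we obtain
$$-\sum_i\beta_iQ_i(t)\ge\sum_i\big(-\lambda_iQ_i(t)-m_i\Lambda_i(\lambda_i)\big)-o(t),$$
where
$\Lambda_i(\lambda):=\phi_i(\beta_i-\lambda)-\phi_i(\beta_i)+\lambda\phi_i'(\beta_i)$.
The function $\Lambda_i$ is analytic, vanishes to second order at $0$, and grows at most
linearly. Hence $\Lambda_i(\lambda)\le\chi_i\lambda^2/2$ on ${\mathbf R}$, for some
$\chi_i>0$. Dividing by $t$, passing to the limit, and optimizing over $\lambda_i$ gives
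\fer{tradeoff}, with $\gamma_i=1/(2c_i\chi_i)$.

If $J_1+J_2>0$, then \fer{tradeoff} forces $J_1>0$, and its left side equals
$\beta_2J_1(\eta^{Carnot}-\eta)$. This gives the last claim. $\Box$

\bigskip

Two cases remain undecided. For the tree \fer{tree} with $d=2$, Theorem 5.1 gives
$D_i=O(\ln R)$ for $n\le\sqrt N$, but no bound that is uniform in $R$. We also do not
know whether a reversible engine with positive power exists in dimension $d\ge2$ when
the reservoirs are required to consist of finite-dimensional spins with bounded
interactions.


\bigskip
\noindent{\bf Appendix A}
\bigskip

\noindent{\bf Embedding of the tree in the lattice}
\bigskip

For $2^m\le j<2^{m+1}$, label the vertices on level $j$ of the tree \fer{tree} by
$(j,a)$, with $a\in\{0,\dots,2^m-1\}^{d-1}$. If $j+1<2^{m+1}$, the only child of $(j,a)$
is $(j+1,a)$. Otherwise, its children are $(j+1,2a+a')$, with $a'\in\{0,1\}^{d-1}$. We
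place $(j,a)$ at the site
$$\big(j,\lfloor2^{-m}ja_1\rfloor,\dots,\lfloor2^{-m}ja_{d-1}\rfloor\big)\in{\mathbf Z}^d .$$
Since $2^{-m}j\ge1$, distinct vertices occupy distinct sites. Along an edge without
branching, each coordinate changes by at most one. At a branching, $j=2^{m+1}-1$. The
$q^{th}$ transverse coordinate of the parent is then $2a_q$ or $2a_q-1$, and that of a child
is $2a_q$ or $2a_q+1$. Adjacent vertices are thus at distance at most two in the maximum
norm. The second reservoir is placed by reflecting the first coordinate, and $\S$ sits
at the origin.


\end{document}
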